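\documentclass{article}
\usepackage[left=3cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\step}[1]{\medskip\noindent{\bf STEP #1:}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dist}{dist}
\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{obsv}[teo]{\bf Remark}
\newtheorem{hyp}{\bf Hypothesis}

\begin{document}
\title{Bounded solutions for chemotaxis with potential consumption\\ in Lipschitz domains and without an energy law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the chemotaxis with consumption model
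$$\partial_t u-\Delta u=-\nabla\cdot(uS\nabla v),\quad \partial_t v-\Delta v=-u^sv,$$
with no-flux conditions, in an arbitrary bounded Lipschitz domain of $\R^N$, $N\ge2$. For initial data of any size we prove existence, uniqueness, uniform in time boundedness and exponential stabilization in two cases: the usual attractive model $S=\mathrm{Id}$ with any $s\ge1$, and an arbitrary bounded matrix-valued sensitivity $S$ with any $s\ge2$. The global energy law behind the known large data regularity results is available in neither case. It is replaced by a count of the space-time boxes in which the density has critical size.
\end{abstract}

\section{Introduction}

Aerobic bacteria swim towards oxygen and use it up as they go, and many other cell populations treat their nutrients in the same way \cite{Tuval,survey}. The cells thus create the gradients that guide them. The first thing to ask of a model for this feedback is whether it can make the density unbounded.

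Let $\Omega\subset\R^N$ be a bounded domain with boundary $\Gamma$ and outer normal $\mathbf n$. For the cell density $u$ and the signal concentration $v$ we consider
\begin{equation}\tag{P}\label{P}
\left\{\begin{array}{l}
\partial_t u-\Delta u=-\nabla\cdot(uS\nabla v),\quad \partial_t v-\Delta v=-u^sv,\\[2pt]
(\nabla u-uS\nabla v)\cdot\mathbf n|_\Gamma=\nabla v\cdot\mathbf n|_\Gamma=0,\quad u(0)=u^0,\quad v(0)=v^0,
\end{array}\right.
\end{equation}
where $s\ge1$. The usual model has $S=\mathrm{Id}$. Matrix-valued sensitivities describe, for instance, the rotational bias of bacteria that swim near a surface \cite{XO}.

For $S=\mathrm{Id}$, $s=1$ and smooth domains, much is known. Solutions are global and classical if $\|v^0\|_{L^\infty}$ is small \cite{Tao}, and for all data in $2$D \cite{W12,survey}. Eventually smooth weak solutions were built in \cite{TW} for convex $3$D domains and in \cite{LW} in general. Very recently Shi, Wang and Yang excluded finite time blow-up for large data, first in $\R^3$ \cite{SWY1} and then in bounded $C^\infty$ domains of any dimension \cite{SWY2}.

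Our starting point is the work of Corr\^ea Vianna Filho and Guill\'en-Gonz\'alez \cite{CG}, who treated $S=\mathrm{Id}$ and all $s\ge1$. With numerical approximation in mind, they asked for as little boundary regularity as possible. They obtained weak solutions in $3$D and unique bounded solutions in $2$D. For this they assumed second order regularity of the Neumann problem and a density hypothesis, which they verified for $C^{2,1}$ boundaries. Blow-up and uniqueness in $3$D, and the case of polygons and polyhedra, were left open.

All these large data results rest on one energy law, which goes back to \cite{DLM}. In it the chemotaxis and consumption terms cancel in the derivative of
\begin{equation}\label{energy}
\int_\Omega g(u)+\frac12\int_\Omega\frac{|\nabla v|^2}{v},\qquad g''(u)=su^{s-2}.
\end{equation}
This law is fragile in two ways. First, it involves $D^2v\in L^2$ and the curvature of $\Gamma$. At a reentrant corner, even solutions of the heat equation fail to be in $H^2$ \cite{Grisvard}. For Lipschitz domains we only know of local in time or small data results, see \cite{HKMT} and, for signal production, \cite{HMR}. Second, the cancellation disappears for general $S$. In that case, for $s=1$, one has classical solutions under smallness assumptions \cite{LSWX,CL} and generalized solutions for large data \cite{W15}.

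This paper removes both limitations. We obtain:

(i) for $S=\mathrm{Id}$ and every $s\ge1$, a unique and uniformly bounded solution for large data, in every bounded Lipschitz domain of every dimension;

(ii) the same conclusion for every bounded matrix $S$ when $s\ge2$, with no use of \eqref{energy} at all;

(iii) bounds for positive times that depend on the data only through $\|u^0\|_{L^1}$ and $\|v^0\|_{L^\infty}$, and hence solutions that start from a measure and are immediately bounded.

Several ingredients come from earlier work. Two ideas of \cite{SWY1,SWY2} are used here: the signal is almost constant in most small backward cylinders at a point, and consumption limits the density where the signal is positive. Those papers also localize \eqref{energy}, as we do away from $\Gamma$ when $s<2$. The test function of Lemma \ref{harnack} imitates the lower bounds for Schr\"odinger equations in \cite{GH,GV}, and the exponential moment there is Khas'minskii's argument \cite{Kh}. The stopping times and the induction in Section \ref{sec:flux} are inspired by the extrapolation of Carleson measures \cite{HL}.

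\section{Main results}

From now on $\Omega\subset\R^N$, $N\ge2$, is a bounded connected Lipschitz domain.

\begin{hyp}\label{H}
The matrix $S=S(t,x,u,v)$ is measurable in $(t,x)$, locally Lipschitz in $(u,v)\in[0,\infty)^2$ uniformly in $(t,x)$, and has operator norm at most $K$.
\end{hyp}

\begin{defi}
A bounded solution of \eqref{P} in $[0,T]$ is a pair of nonnegative functions in $L^\infty((0,T)\times\Omega)\cap L^2(0,T;H^1(\Omega))$, with time derivatives in $L^2(0,T;H^1(\Omega)')$, which takes the initial data and satisfies, for a.e.\ $t$ and all $\varphi\in H^1(\Omega)$,
$$\langle\partial_tu,\varphi\rangle+\int_\Omega(\nabla u-uS\nabla v)\cdot\nabla\varphi=0,\qquad
\langle\partial_tv,\varphi\rangle+\int_\Omega\nabla v\cdot\nabla\varphi+\int_\Omega u^sv\varphi=0.$$
\end{defi}

As in \cite{CG}, we also consider the truncated problems
\begin{equation}\tag{P$_m$}\label{Pm}
\partial_t u-\Delta u=-\nabla\cdot\big(a_m(u)S(t,x,a_m(u),v)\nabla v\big),\quad \partial_t v-\Delta v=-a_m(u)^sv,
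\end{equation}
with the same initial data and no-flux conditions. Here $a_m:[0,\infty)\to[0,m+1]$ is any Lipschitz function equal to the identity in $[0,m]$. We write $u^*$ for the average of $u^0$.

\begin{teo}{\bf (The attractive model, $\boldsymbol{s\ge1}$)}\label{T1}
Let $S=\mathrm{Id}$ and $s\ge1$. Let $u^0\in L^\infty(\Omega)$, let $v^0$ be H\"older continuous in $\overline\Omega$, and let both be nonnegative. Then there is a unique pair $(u,v)$ which is a bounded solution of \eqref{P} in $[0,T]$ for every $T$. Moreover:
\begin{enumerate}
\item $u\in L^\infty(0,\infty;L^\infty(\Omega))$. For every $\tau>0$,
\begin{equation}\label{universal}
\|u(t)\|_{L^\infty(\Omega)}\le C\quad\text{for all }t\ge\tau,
\end{equation}
where $C$ depends only on $\tau,\Omega,s$ and on upper bounds for $\|u^0\|_{L^1(\Omega)}$ and $\|v^0\|_{L^\infty(\Omega)}$.
\item For all large $m$, the only nonnegative weak solution of \eqref{Pm} is $(u,v)$.
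\item If $u^0\not\equiv0$, then $\|u(t)-u^*\|_{L^2(\Omega)}+\|v(t)\|_{L^\infty(\Omega)}$ decays exponentially.
\end{enumerate}
\end{teo}

\begin{teo}{\bf (Arbitrary sensitivities, $\boldsymbol{s\ge2}$)}\label{T2}
Let $s\ge2$ and let $S$ satisfy Hypothesis \ref{H}. Then all the conclusions of Theorem \ref{T1} hold, the constant in \eqref{universal} depending also on $K$.
\end{teo}

\begin{coro}{\bf (Measure data)}\label{measure}
Let $S$ and $s$ be as in Theorem \ref{T1} or Theorem \ref{T2}. Let $u^0$ be a finite nonnegative measure on $\overline\Omega$ and $0\le v^0\in L^\infty(\Omega)$. Then there is a pair $(u,v)$ which is a bounded solution in every $[\tau,T]\subset(0,\infty)$, satisfies \eqref{universal}, and has $\nabla u,\,u\nabla v,\,u^sv\in L^1((0,T)\times\Omega)$. As $t\to0$, $u(t)\to u^0$ weakly* and $v(t)\to v^0$ in $L^1(\Omega)$.
\end{coro}
\begin{proof}[\bf Proof]
The three statements are established in Section \ref{sec:proof}.
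\end{proof}

\begin{obsv}
Theorem \ref{T1} covers nonconvex polygons and Lipschitz polyhedra. Replacing $v$ by $\chi v$, it also covers $S=\chi\,\mathrm{Id}$ with $\chi>0$. Theorem \ref{T2} includes repulsion, rotations and discontinuous matrices. We make no claim for general $S$ when $s<2$, nor about uniqueness among unbounded solutions.\hfill\qedsymbol
\end{obsv}

Section \ref{sec:frame} collects the linear tools, and Section \ref{sec:reg} treats \eqref{Pm} and uniqueness. The core of the paper is Section \ref{sec:flux}, where we prove a scale invariant estimate for the flux of cells. Section \ref{sec:proof} derives the main results from it. Two technical proofs are left to the Appendix.

\section{Functional Framework}\label{sec:frame}

We fix $M_0\ge\|v^0\|_{L^\infty(\Omega)}$. Every bounded solution conserves $\int_\Omega u$ and satisfies $0\le v\le M_0$. Unless we say otherwise, constants depend only on $\Omega,s,K,M_0$ and on the parameters displayed. In particular they do not depend on $T$ or on the size of $u$.

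For $z=(t,x)\in\R\times\overline\Omega$ and $f\ge0$, extended by zero outside its time interval, we put
$$\Omega_r(x)=\Omega\cap B_r(x),\quad Q_r(z)=(t-r^2,t+r^2)\times\Omega_r(x),\quad f(E)=\iint_Ef,\quad [f](z,r)=\frac{f(Q_r(z))}{r^N}.$$
We have $|\Omega_r(x)|\ge cr^N$ for $r\le1$. The operators $\Delta$ and $\nabla\cdot$ are always understood weakly, with test functions that need not vanish on $\Gamma$. Let $P(t,x,y)$ be the kernel of $e^{t\Delta}$. It is symmetric and has integral one.

\begin{lema}[\bf The heat equation in Lipschitz domains]\label{heat}
There are $r_0,\gamma_0\in(0,1)$ and $\ell_0\ge2$ with the following properties, where $r\le r_0$.
\begin{enumerate}
\item For $t$ in a bounded interval, $ct^{-N/2}e^{-C|x-y|^2/t}\le P(t,x,y)\le Ct^{-N/2}e^{-c|x-y|^2/t}$.
\item If $2\rho^2\le t\le1$, the oscillation of $(\tau,y)\mapsto e^{\tau\Delta}f(y)$ in $Q_\rho(t,x)$ is at most $C(\rho/\sqrt t)^{\gamma_0}\|f\|_{L^\infty}$.
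\item If $w\ge0$ is a weak supersolution of the heat equation in $Q_{\ell_0r}(z)$, then, for all $t'$ and $\delta>0$,
$$w\big(Q_r(z)\cap\{\tau<t'\}\big)\le C(\delta)r^{N+2}\inf_{Q_r(z)\cap\{\tau>t'+\delta r^2\}}w.$$
\item A weak solution of the heat equation in $E=(t-r^2,t)\times\Omega_r(x)$ satisfies $|w(t,x)|\le Cr^{-N-2}\iint_E|w|$.
\end{enumerate}
\end{lema}
\begin{proof}[\bf Proof]
Flattening $\Gamma$ by a bi-Lipschitz map and reflecting evenly gives a uniformly parabolic equation in divergence form with measurable coefficients. Items 2--4 are then the local estimates of \cite{Moser,Trudinger}. Item 1 follows from the resulting Harnack inequality, see \cite{Sturm,GS}.
\end{proof}

We take $r_0$ so small that $\Gamma$ is a Lipschitz graph in each ball of radius $r_0$ centered on $\Gamma$.

Given a time interval $(t_0,t_1)$, let $\mathcal X$ be the set of bounded $w\in C([t_0,t_1];L^2)\cap L^2(t_0,t_1;H^1)$ with $\partial_tw\in L^2(t_0,t_1;(H^1)')+L^1((t_0,t_1)\times\Omega)$. By mollification in time, elements of $\mathcal X$ can be used as test functions for each other, and the chain rule holds for $C^2$ functions of finitely many of them. We use the mutually adjoint potentials
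$$Gf(t)=\int_{t_0}^te^{(t-\tau)\Delta}f(\tau)\,d\tau,\qquad G^*f(t)=\int_t^{t_1}e^{(\tau-t)\Delta}f(\tau)\,d\tau.$$
If $f\in L^1$ and $G|f|$ is bounded, then $Gf\in\mathcal X$ and $(\partial_t-\Delta)Gf=f$. To see this, truncate $f$ and use the energy estimate, whose right hand side is at most $\|G|f|\|_{L^\infty}\|f\|_{L^1}$. Likewise $(\partial_t+\Delta)G^*f=-f$ if $G^*|f|$ is bounded. Duhamel's formula holds in $\mathcal X$, by testing with $G^*\varphi$ for bounded $\varphi$.

\begin{lema}\label{pot}
Let $\gamma\ge0$ and $[f](z,r)\le Lr^\gamma$ for all $z$ and all $r\le1$. Put $P_z(\tau,y)=P(|t-\tau|,x,y)$. Then, for $r\le1$ and $A\ge1$,
\begin{equation}\label{tails}
\iint_{r^2<|\tau-t|<4r^2}P_zf\le CLr^\gamma,\qquad \iint_{|\tau-t|<4r^2,\ |y-x|\ge Ar}P_zf\le CLr^\gamma e^{-cA^2}.
\end{equation}
If $\gamma>0$ and $t_1-t_0\le r^2$, then $Gf+G^*f\le C(\gamma)Lr^\gamma$. If in addition $|F|^2\le f$, the solution of $\partial_tw-\Delta w=-\nabla\cdot F$, $w(t_0)=0$, satisfies $|w|\le C(\gamma)(Lr^\gamma)^{1/2}$.
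\end{lema}
\begin{proof}[\bf Proof]
In both regions of \eqref{tails} we have $P_z\le Cr^{-N}e^{-c|x-y|^2/r^2}$, and it suffices to cover them by cylinders of radius $r$. Summing the first bound over dyadic radii gives the bound for $Gf$ and $G^*f$. The Gaussian bounds give $\int_\Omega P\ln P\,dy=-\frac N2\ln t+O(1)$. By the entropy identity for the heat equation, $\int_{\rho^2}^{4\rho^2}\int_\Omega|\nabla_yP|^2/P\le C$. Since $w(z)=\iint_{\tau<t}\nabla_yP_z\cdot F$, the Cauchy--Schwarz inequality in each dyadic time layer gives the last claim.
\end{proof}

We will write
$$\mu=u^sv,\qquad \nu=\mu+|\nabla v|^2,\qquad b=S\nabla v,\qquad J=|\nabla u|+u|\nabla v|.$$
The next lemma, proved in Appendix A, uses only the $v$-equation. It therefore applies to \eqref{Pm} too, with $a_m(u)$ in place of $u$.

\begin{lema}[\bf Estimates for the signal]\label{signal}
Let $(u,v)$ be a bounded solution in $[0,T]$, and let $r\le1$.
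\begin{enumerate}
\item $G\nu\le C$ and $[\nu](z,r)\le C$.
\item If $Q_{2r}(z)\subset(0,T)\times\Omega$ and $k\in[0,M_0]$, then
\begin{align}
[\nu](z,r)&\le C\sup\nolimits_{Q_{2r}(z)}v,\label{C1}\\
[\nu](z,r)&\le Cr^{-2}[(v-k)^2](z,2r)+C[\mu](z,2r),\label{C2}\\
[\mu(v-k)_+](z,r)&\le C\sup\nolimits_{Q_{2r}(z)}(v-k)_+^2.\label{C3}
\end{align}
\item Suppose $[\mu1_{\{t>t_0\}}](z,r)\le Lr^\gamma$ for all $z,r$, with $\gamma>0$, and let $\tau>0$. Then $v$ is H\"older continuous for $t\ge t_0+\tau$, and $[\nu1_{\{t>t_0+\tau\}}](z,r)\le L'r^{\gamma'}$ with $L',\gamma'>0$ depending on $L,\gamma,\tau$. If $v(t_0)$ is H\"older continuous we may take $\tau=0$, with constants depending on its H\"older norm and exponent.
\item For every $\delta>0$ and every $R\ge R(\delta)$ there is $\varepsilon(\delta,R)>0$ with the following property. Let $Rr\le1$ and $Q_{Rr}(z)\subset(0,T)\times\Omega$. Then $[\mu](z,Rr)\ge\varepsilon(\delta,R)$ in each of the cases

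{\rm (a)} $[\nu](z,r)\ge\delta$;

{\rm (b)} $\sup_{Q_r(z)}v\ge\delta$ and $|Q_r(z)\cap\{u^s\ge r^{-2}\}|\ge\delta r^{N+2}$.
\end{enumerate}
\end{lema}

For a given bounded solution, $\mu$ is bounded. By item 3 and Lemma \ref{pot}, $v$ is then continuous and $G^*\nu$ is bounded away from $t=0$. These bounds depend on $\|u\|_{L^\infty}$, and in the a priori estimates they serve only to justify computations.

\section{The Regularized Problem}\label{sec:reg}

In this section $s\ge1$, $S$ satisfies Hypothesis \ref{H}, and the data are as in Theorem \ref{T1}.

\subsection{Existence for problem (\ref{Pm})}

\begin{lema}\label{exist}
Problem \eqref{Pm} has a nonnegative weak solution in every $[0,T]$. There are $C_m,\gamma>0$, depending on $m$ and $v^0$ but not on $T$, such that every nonnegative weak solution satisfies
\begin{equation}\label{short}
\|u(t+h)\|_{L^\infty}\le\|u(t)\|_{L^\infty}+C_mh^\gamma,\qquad 0\le h\le1.
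\end{equation}
\end{lema}
\begin{proof}[\bf Proof]
Extend $a_m$ by zero to negative arguments. Given $\bar u\in L^2((0,T)\times\Omega)$, replace $a_m(u)$ by $a_m(\bar u)$ and solve the two linear equations, first for $v$ and then for $u$. By the energy estimates and the Aubin--Lions lemma, $\bar u\mapsto u$ is continuous in $L^2$ and has relatively compact range. Schauder's theorem gives a fixed point, and testing by the negative part of $u$ shows that $u\ge0$.

Since $a_m(u)^sv\le(m+1)^sM_0$, Lemma \ref{signal}.3 gives $[|\nabla v|^2](z,r)\le L'r^{\gamma'}$. Now \eqref{short} follows from Duhamel's formula and Lemma \ref{pot}.
\end{proof}

\subsection{Uniqueness of bounded solutions}

\begin{lema}\label{unique}
Problem \eqref{P} has at most one bounded solution in $[0,T]$.
\end{lema}
\begin{proof}[\bf Proof]
Let $w=u_1-u_2$ and $y=v_1-v_2$ for two bounded solutions. Let $R$ be the difference of their chemotactic fluxes. With $C'\ge1$ depending on the solutions,
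$$|R|^2\le C'\big((w^2+y^2)|\nabla v_1|^2+|\nabla y|^2\big).$$
Put $\lambda=6C'$. By Lemmas \ref{signal}.3 and \ref{pot}, we can split $[0,T]$ into finitely many intervals in each of which $\phi=G^*|\nabla v_1|^2\le\lambda^{-2}$. The weight $h=2-\lambda^{-1}e^{-\lambda^2\phi}$ takes values in $[1,2]$, and $(\partial_t+\Delta)h\le-\frac\lambda3|\nabla v_1|^2-|\nabla h|^2$. Hence
$$\frac d{dt}\int_\Omega w^2h=\int_\Omega\big(-2|\nabla w|^2h+2R\cdot\nabla(wh)+w^2(\partial_t+\Delta)h\big)\le\int_\Omega\Big(2|R|^2-\frac\lambda3w^2|\nabla v_1|^2\Big),$$
$$\frac d{dt}\int_\Omega y^2h\le\int_\Omega\Big(-2|\nabla y|^2+C''(w^2+y^2)-\frac\lambda3y^2|\nabla v_1|^2\Big).$$
Gronwall's inequality for $\int_\Omega(w^2+C'y^2)h$ gives $w=y=0$, one interval after another.
\end{proof}

\section{A Local Estimate for the Flux}\label{sec:flux}

Here $(u,v)$ is a bounded solution in $[0,T]$, and either $s\ge2$, or $s\in[1,2)$ and $S=\mathrm{Id}$. We set
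$$D=N+1-\frac2s.$$

\subsection{The exponents appear: formal computations}

This subsection is only motivation. The equations are invariant under $(u,v)\mapsto(r^{2/s}u,v)(r^2t,rx)$. The nonlinear terms matter in a cylinder of radius $r$ when $u\sim r^{-2/s}$ and $|\nabla v|\sim1/r$. Such a critical cylinder carries a flux $\iint J\sim r^D$ and consumes an amount $\iint\mu\sim r^N$ of signal. As the signal is finite, the total flux should be bounded if $D\ge N$, that is, if $s\ge2$.

When $S=\mathrm{Id}$, the energy law takes care of the cylinders that stay away from $\Gamma$. Moreover, each critical cylinder lowers the maximum of $v$ in its future. In an induction on this maximum, the only new cylinders are those near $\Gamma$ and near a single instant. They accumulate on a set of dimension $N-1$, which leads to $D\ge N-1$, that is, $s\ge1$. Both endpoints require a small additional gain.

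\subsection{A weighted weak Harnack inequality}

Let $p=\frac{4N+4}{4N+3}$, with conjugate exponent $p'=4N+4$.

\begin{lema}\label{harnack}
Let $z=(t,x)$, $r\le1$, $A\ge6$, $t_0=t-4r^2>0$, and $t+6r^2\le t_1\le\min\{t+Ar^2,T\}$. Suppose that $u\le\lambda$ in a set $E\subset(t+5r^2,t_1)\times\Omega_{Ar}(x)$ with $|E|\ge r^{N+2}/A$. There are $C,C_1>0$ and $q\in(0,1)$, depending on $A$, such that, with $\phi=G^*\nu$ and $\omega=e^{-C_1\phi}$,
\begin{align}
\iint_{Q_{2r}(z)}u\nu\omega&\le C\lambda r^N,\label{H1}\\
\iint_{Q_{2r}(z)}\big((u+rJ)\omega^2\big)^p&\le C\lambda^pr^{N+2},\label{H2}\\
\iint_{Q_{2r}(z)}u^q(\nu+r^{-2})&\le C\lambda^qr^N.\label{H3}
\end{align}
\end{lema}
\begin{proof}[\bf Proof]
\step{1} The test function. Let $F\ge0$ be bounded and supported in $Q_{2r}(z)$, with $\iint(r^2F)^{N+1}\le r^{N+2}$. By H\"older's inequality and the Gaussian bound, $G^*F\le C$. For $\epsilon\in(0,1)$ put
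$$V=(K^2+1)\nu+F,\quad \Phi=G^*V,\quad h=\epsilon+r^{-2}G^*1_E,\quad \psi=\Xi(h,\Phi)=he^{-(A+1)\Phi/h}.$$
We have $h\le A+1$ everywhere and $h\ge c(A)$ in $Q_{2r}(z)$. Thus $\psi^2\ge c\,\omega$ in $Q_{2r}(z)$ for a suitable $C_1$. The function $\Xi$ is jointly convex, $0\le\Xi_h\le1$ and $\Xi_\Phi\le-\Xi$. Hence $(\partial_t+\Delta)\psi\ge V\psi-r^{-2}1_E$, and
\begin{equation}\label{sub}
(\partial_t+\Delta)\psi^2\ge2|\nabla\psi|^2+2V\psi^2-2r^{-2}\psi1_E.
\end{equation}

\step{2} Proof of \eqref{H1} and \eqref{H2}. The function $U=u+\epsilon$ solves $\partial_tU-\Delta U=-\nabla\cdot(U\tilde b)$, where $\tilde b=ub/U$ and $|\tilde b|^2\le V$. For $\theta\in(0,1]$,
\begin{align*}
\frac d{dt}\int_\Omega U^\theta\psi^2&=\int_\Omega\Big(\theta(1-\theta)U^{\theta-2}\big(|\nabla U|^2-U\tilde b\cdot\nabla U\big)\psi^2+2\theta U^\theta\psi\,\tilde b\cdot\nabla\psi+U^\theta(\partial_t+\Delta)\psi^2\Big)\\
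&\ge\int_\Omega\Big(\frac{\theta(1-\theta)}2U^{\theta-2}|\nabla U|^2+U^\theta V\Big)\psi^2-\frac2{r^2}\int_\Omega U^\theta\psi1_E,
\end{align*}
by \eqref{sub} and Young's inequality. We integrate over $(t_0,t_1)$, use $\psi(t_1)=\epsilon$, and let $\epsilon\to0$. With $\theta=1$ we get \eqref{H1} and $\iint uF\omega\le C\lambda r^N$. Taking the supremum over $F$, and then choosing $\theta=1-\frac1{2N}$, we obtain
\begin{equation}\label{aux}
\iint_{Q_{2r}(z)}(u\omega)^{1+1/N}\le C\lambda^{1+1/N}r^{N+2},\qquad\iint_{Q_{2r}(z)\cap\{u>0\}}u^{\theta-2}|\nabla u|^2\omega\le C\lambda^\theta r^N.
\end{equation}
Now \eqref{H2} follows from H\"older's inequality, since
$$u|\nabla v|\omega^2\le(u\nu\omega)^{1/2}(u\omega)^{1/2},\quad|\nabla u|\omega^2\le(u^{\theta-2}|\nabla u|^2\omega)^{1/2}(u\omega)^{1-\theta/2},\quad \frac12+\frac{1-\theta/2}{1+1/N}=\frac1p.$$

\step{3} Proof of \eqref{H3}. Let $\nu_1$ be the restriction of $\nu+r^{-2}$ to $(t_0,t_1)\times\Omega_{3r}(x)$, and let $\phi_1=G^*\nu_1$. By \eqref{tails}, $\phi\le\phi_1+C$ in $Q_{2r}(z)$. The chain rule gives $\phi_1^k\le kG^*(\phi_1^{k-1}\nu_1)$ for integers $k\ge1$. Since $G\nu_1\le C$,
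$$\iint\phi_1^k\nu_1\le k\iint\phi_1^{k-1}\nu_1\,G\nu_1\le Ck\iint\phi_1^{k-1}\nu_1\le\dots\le C^{k+1}k!\,r^N.$$
Therefore $\iint_{Q_{2r}(z)}e^{c\phi}\nu_1\le Cr^N$. Also $\iint_{Q_{2r}(z)}u\omega\nu_1\le C\lambda r^N$, by \eqref{H1} and \eqref{aux}. Writing $u^q=(u\omega)^qe^{qC_1\phi}$, H\"older's inequality gives \eqref{H3} as soon as $qC_1/(1-q)\le c$.
\end{proof}

Let $Q_r^+(z)=(t+5r^2,t+6r^2)\times\Omega_r(x)$. Let $\med(z,r)$ be the smallest median of $u$ in $Q_r^+(z)$, and put
$$\alpha(z,r)=r^{2/s}\med(z,r).$$
Note that $r^{N+2}\med(z,r)\le C\iint_{Q_r^+(z)}u$. Lemma \ref{harnack} applies with $\lambda=\med(z,r)$, $t_1=t+6r^2$ and a fixed $A$. From now on $C_1$ and $q$ are the constants for this choice.

\begin{coro}\label{median}
Let $4r\le r_0$, $[t-16r^2,t+16r^2]\subset(0,T)$ and $A\ge4$.
\begin{enumerate}
\item If $Q_{r'}^+(z')\subset Q_{2r}(z)$ and $r'\ge r/A$, then $\alpha(z',r')\le C(A)\alpha(z,r)$.
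\item $[\mu](z,2r)\le C\alpha(z,r)^\beta$, where $\beta=sq/(s+q)<1$.
\item If $v(t',x')\ge1/A$ at a point with $25r^2\le t'-t\le Ar^2$ and $|x'-x|\le Ar$, then $\alpha(z,r)\le C(A)$.
\item Let $0<\delta\le M\le M_0$, $Ar\le r_0$ and $Q_{\ell_0Ar}(z)\subset(0,T)\times\Omega$. If $v\le M$ in this cylinder and $\alpha(z,r)\ge\delta$, then $v\le M-\eta$ in $Q_{Ar}(z)\cap\{\tau>t+10r^2\}$, where $\eta=\eta(\delta,A)>0$.
\end{enumerate}
\end{coro}
\begin{proof}[\bf Proof]
1. This follows from \eqref{H3} and Chebyshev's inequality.

2. Splitting at $u=kr^{-2/s}$ and using \eqref{H3}, we get $[\mu](z,2r)\le Ck^s+C(\alpha(z,r)/k)^q$. Optimize in $k$.

3. For $\tau<t'$ we have $1/A\le e^{(t'-\tau)\Delta}v(\tau)(x')$. By the Gaussian upper bound, $v\ge1/(2A)$ in a subset of $(t'-2r^2,t'-r^2)\times\Omega_{C(A)r}(x)$ of measure at least $c(A)r^{N+2}$. As $[\mu]\le C$, we have $u^s\le C(A)r^{-2}$ in half of this subset. Use this half as $E$ in Lemma \ref{harnack}, with radius $2r$ and $t_1=t'$. Since $Q_r^+(z)\subset Q_{4r}(z)$, \eqref{H3} bounds $\alpha(z,r)$.

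4. The set $E=Q_r^+(z)\cap\{u\ge\delta r^{-2/s}\}$ has measure at least $cr^{N+2}$. For $\theta\le\delta/2$, apply \eqref{C3} with radius $3r$ and $k=M-2\theta$. It gives $|E\cap\{v\ge M-\theta\}|\le C\theta\delta^{-s-1}r^{N+2}$. Taking $\theta$ small, we find $\iint_{Q_r^+(z)}(M-v)\ge c(\delta)r^{N+2}$. Now apply Lemma \ref{heat}.3 to the supersolution $M-v$.
\end{proof}

\subsection{Critical boxes}

For $r\in2^{\mathbb Z}$, consider the half-open grid in $\R\times\R^N$ with time step $r^2$ and space step $r/\sqrt N$. A \emph{box} $Q$ of size $r_Q=r$ is a nonempty intersection of a grid cell with $\R\times\Omega$. Two boxes are nested or disjoint. We fix a point $z_Q=(t_Q,x_Q)\in Q$ and write
$$\lambda Q=Q_{\lambda r}(z_Q)\ \ (\lambda\ge2),\qquad\med(Q)=\med(z_Q,r),\qquad\alpha(Q)=\alpha(z_Q,r).$$
Then $Q\subset Q_r(z_Q)$, and $Q'\subset Q$ implies $\lambda Q'\subset\lambda Q$.

Fix a power of two $\ell\ge8\ell_0$. \emph{We only consider boxes with $\ell r_Q\le r_0$ and $\overline{\ell Q}\subset(0,T)\times\overline\Omega$.} This condition passes to sub-boxes. By Corollary \ref{median}.1, there is $C_0\ge1$ such that
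\begin{equation}\label{child}
\alpha(Q')\le C_0\alpha(Q)\quad\text{if }Q'\subset Q\text{ and }r_{Q'}=r_Q/2.
\end{equation}

\begin{defi}
A box $Q$ is critical if $\mu(2Q)\ge\varepsilon_0r_Q^N$ and $\alpha(Q)\le\Lambda$.
\end{defi}

The constants $\varepsilon_0$ and $\Lambda$ are fixed by the next lemma. It says that the weight $\omega$ deteriorates slowly along a chain of noncritical boxes. Let $\kappa=1/(4C_1p')$, and for $z=(t,x)$ let
$$\phi^\rho(z)=\int_t^{t+\rho^2}\!\!\int_\Omega P_z\,\nu.$$

\begin{lema}\label{chain}
One can choose $\varepsilon_0,\Lambda>0$ so that the following holds. Let $Q'\subset Q$ have sizes $\rho=2^{-j}r$ and $r$, with $j\ge1$, and suppose that no box strictly between them is critical. Let $\phi=G^*\nu$, with final time $t_Q+6r^2$. Then
$$\phi\le\phi^\rho+C+\kappa j\quad\text{in }2Q'.$$
\end{lema}
\begin{proof}[\bf Proof]
Fix $z=(t,x)\in2Q'$. For dyadic $\varrho\in[\rho,r/2]$, let $Q(\varrho)\supset Q'$ be the box of size $\varrho$, and let $e(\varrho)=\int_{t+\varrho^2}^{t+4\varrho^2}\int_\Omega P_z\nu$. By \eqref{tails}, $e(\varrho)\le C$ and $\phi(z)\le\phi^\rho(z)+\sum e(\varrho)+C$. Call $\varrho$ \emph{active} if $e(\varrho)>\kappa$. It suffices to bound the ratio of any two active scales.

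By \eqref{tails}, there is $A\ge2$ such that every active $\varrho$ satisfies
\begin{equation}\label{active}
\nu\big((t+\varrho^2,t+4\varrho^2)\times\Omega_{A\varrho}(x)\big)\ge c\varrho^N.
\end{equation}
Using \eqref{C1} in cylinders of radius $\varrho/4$, we find a point
$$z_\varrho\in(t+\varrho^2/2,t+5\varrho^2)\times\Omega_{2A\varrho}(x)\quad\text{with}\quad v(z_\varrho)\ge c_1>0.$$
By Corollary \ref{median}.3, there is $\Lambda_0\ge1$ such that
\begin{equation}\label{top}
\alpha(Q(\varrho/16))\le\Lambda_0\quad\text{for every active }\varrho\ge16\rho.
\end{equation}
We now apply Lemma \ref{signal}.4, case (a) with radius $A\varrho$ and case (b) with radius $6\varrho$. Note that $Q_{R\varrho}(z)\subset2Q(2R\varrho)$ for $R\ge2$. We obtain a power of two $R\ge2A$ and $\varepsilon_0>0$ such that, for $\varrho\le r/(64R)$,
\begin{equation}\label{bottom}
\mu(2Q(2R\varrho))\ge\varepsilon_0(2R\varrho)^N
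\end{equation}
if $\varrho$ is active, and also if $\alpha(Q(\varrho))\ge1$ and $\sup_{Q_{6\varrho}(z)}v\ge c_1$. This fixes $\varepsilon_0$. We put $\Lambda=\Lambda_0C_0^{\log_2(2R)}$.

Suppose that $\varrho_1$ and $\varrho_2\ge64R^2\varrho_1$ are both active. Let $\varrho_*$ be the largest dyadic number in $[R\varrho_1,\varrho_2/(32R)]$ with $\alpha(Q(\varrho_*))\ge1$. If there is none, let $\varrho_*=\varrho_1$. In the first case $z_{\varrho_1}\in Q_{6\varrho_*}(z)$, so \eqref{bottom} holds for $\varrho_*$ in both cases.

If $2R\varrho_*\le\varrho_2/(32R)$, then $\alpha(Q(2R\varrho_*))<1$ by the choice of $\varrho_*$. Otherwise $\varrho_2/(32R)<2R\varrho_*\le\varrho_2/16$, and $\alpha(Q(2R\varrho_*))\le\Lambda$ by \eqref{top} and \eqref{child}. Thus $Q(2R\varrho_*)$ is critical and lies strictly between $Q'$ and $Q$, a contradiction.
\end{proof}

Since $\mu$ is bounded, a given solution has only finitely many critical boxes. Let $\mathcal M(Q)$ be the family of maximal critical boxes of size less than $r_Q$ inside $Q$. Let $\mathcal R(Q)$ be the part of $Q$ that they do not cover. For $E\subset Q$ we define
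$$\F(Q,E)=\iint_E\Big(\frac u{r_Q}+J\Big),\qquad\F(Q)=\F(Q,Q).$$

\begin{lema}\label{stop}
Let $Q$ have size $r$ and let $\vartheta=1/(2p')$. Then, for $E\subset\mathcal R(Q)$ and $\rho\le r$,
\begin{align}
\F(Q,E)&\le C\alpha(Q)r^D\big(|E|/r^{N+2}\big)^\vartheta,\label{saw}\\
\sum_{Q'\in\mathcal M(Q),\ r_{Q'}\le\rho}r_{Q'}^D&\le C\alpha(Q)r^D(\rho/r)^{1/2}.\label{leak}
\end{align}
\end{lema}
\begin{proof}[\bf Proof]
Let $\rho=2^{-j}r$, $j\ge1$. We split $\nu$ into its parts inside and outside $3Q$. Fubini's theorem for the first part and \eqref{tails} for the second give $\iint_Q\phi^\rho\le C\rho^2r^N$. By Lemma \ref{chain},
$$|\mathcal R(Q)\cap\{\phi>C+1+\kappa j\}|\le C4^{-j}r^{N+2}.$$
Since $e<4$, it follows that $\iint_{\mathcal R(Q)}\omega^{-4p'}=\iint_{\mathcal R(Q)}e^{\phi/\kappa}\le Cr^{N+2}$. H\"older's inequality with exponents $p,2p',2p'$ and \eqref{H2} give \eqref{saw}, because $\med(Q)r^{N+1}=\alpha(Q)r^D$.

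Let $Q'\in\mathcal M(Q)$ have size $\rho$. The part of $\nu$ outside $3Q'$ contributes at most $C$ to $\phi^\rho$ in $2Q'$. Hence, by duality,
$$\iint_{2Q'}\phi^\rho\mu\le\iint_{3Q'}\nu\,G\mu+C\mu(2Q')\le C\rho^N.$$
So the set $2Q'\cap\{\phi^\rho\le C,\ u^s\ge c\rho^{-2}\}$ has $\mu$-measure at least $\varepsilon_0\rho^N/2$, if $C$ is large and $c$ is small. In this set $\omega\ge ce^{-C_1\kappa j}\ge c2^{-j/2}$, by Lemma \ref{chain}. Thus
$$\iint_{2Q'}u\mu\omega\ge c\rho^{N-2/s}2^{-j/2}.$$
The cylinders $2Q'\subset2Q$ of a given size have bounded overlap. By \eqref{H1}, their number is at most $C\alpha(Q)2^{j(N-2/s+1/2)}=C\alpha(Q)2^{j(D-1/2)}$. Summation in $j$ gives \eqref{leak}.
\end{proof}

If $s\ge2$, we call every box \emph{rough}. If $s<2$, we call $Q$ rough when $\dist(x_Q,\Gamma)\le2r_Q$. A box that contains a rough box is rough. The energy law is used only in the following lemma, whose proof is in Appendix B.

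\begin{lema}\label{interior}
If $Q$ is critical and not rough, then $\F(Q)\le Cr_Q^D$.
\end{lema}

It remains to estimate
$$W(Q)=\sum\big\{r_{Q'}^D:\ Q'\subset Q\text{ critical and rough}\big\}.$$

\begin{lema}\label{count-flux}
Let $Q$ have size $r$. Suppose that $W(Q')\le Br_{Q'}^D$ for all critical $Q'\subset Q$. Then, for all measurable $E\subset Q$,
\begin{equation}\label{flux}
\F(Q,E)\le C(1+B)\med(Q)\,r^{N+1}\Big(\big(|E|/r^{N+2}\big)^\vartheta+\big(\mu(2Q)/r^N\big)^{1/(2N)}\Big).
\end{equation}
\end{lema}
\begin{proof}[\bf Proof]
A critical rough box $Q'$ is covered by the sets $\mathcal R(Q'')$ and the non-rough members of $\mathcal M(Q'')$, where $Q''\subset Q'$ runs over the critical rough boxes. By Lemmas \ref{stop} and \ref{interior} and $\alpha(Q'')\le\Lambda$, we get $\F(Q')\le CW(Q')$. Hence $\F(Q')\le C(1+B)r_{Q'}^D$ for all $Q'\in\mathcal M(Q)$. These boxes satisfy $\varepsilon_0r_{Q'}^N\le\mu(2Q)$. Now apply \eqref{leak} to them, and \eqref{saw} to $E\cap\mathcal R(Q)$.
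\end{proof}

\subsection{Counting the critical boxes}

\begin{teo}\label{count}
Every critical box satisfies $W(Q)\le Cr_Q^D$. Consequently \eqref{flux} holds for all boxes, with $B=C$.
\end{teo}

\subsubsection{Proof for $s\ge2$}

Let $Q$ be critical of size $r$, and let $Q'\subset Q$ be critical of size $\rho$. For small $c$, at least half of $\mu(2Q')$ is carried by $\{u^s\ge c\rho^{-2}\}$. Hence $\iint_{2Q'}u^q\mu\ge c\rho^{N-2q/s}$. On the other hand, $\iint_{2Q}u^q\mu\le Cr^{N-2q/s}$ by \eqref{H3}. So there are at most $C(r/\rho)^{N-2q/s}$ such boxes. Since $D\ge N$, the sum over $\rho$ is at most $Cr^D$.\hfill\qedsymbol

\subsubsection{Proof for $s\in[1,2)$}

\step{1} The induction. Let $\lev(Q)=\sup_{\ell Q}v$, which does not increase when we pass to a sub-box. For an exponent $\sigma\in(0,1]$ to be chosen, let $B(M)\ge0$ be the least number such that
$$W(Q)\le B(M)(1+\alpha(Q))^\sigma r_Q^D\quad\text{whenever }\lev(Q)\le M.$$
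It is finite, but so far it depends on the solution. By \eqref{C1}, there is $M_*\in(0,M_0]$ such that $B(M)=0$ for $M\le M_*$. By Corollary \ref{median}.2, there is $\alpha_*>0$ such that no box with $\alpha(Q)\le\alpha_*$ is critical. For such a box $W(Q)=\sum_{Q'\in\mathcal M(Q)}W(Q')$, and \eqref{leak} gives
\begin{equation}\label{small}
W(Q)\le CB(M)\alpha(Q)r_Q^D\quad\text{if }\lev(Q)\le M\text{ and }\alpha(Q)\le\alpha_*,
\end{equation}
with $C$ independent of $\sigma$.

Call $M'$ \emph{controlled} if the first claim of Theorem \ref{count} holds, uniformly over all solutions, for boxes of level at most $M'$. Then $M_*$ is controlled. In Step 4 we fix a number $\delta_0\le\min\{1,M_*\}$, depending only on $\Omega,s,M_0$. Let $\eta_0=\eta(\delta_0,16)$ be given by Corollary \ref{median}.4. It suffices to prove that, if $M'$ is controlled, then so is $M''=\min\{M'+\eta_0,M_0\}$.

Assume that $M'$ is controlled. By Lemma \ref{count-flux}, there is a constant $H$ such that
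\begin{equation}\label{IH}
\F(Q')\le H\med(Q')r_{Q'}^{N+1}\quad\text{if }\lev(Q')\le M'\text{ or }Q'\text{ is not rough}.
\end{equation}

Fix $M\in[M_*,M'']$, a rough box $Q$ of size $r$ with $\lev(Q)\le M$, and a time $t^*$ with $|t^*-t_Q|<r^2$. In $B_{4r}(x_Q)$, $\Gamma$ coincides with a graph $\xi(\R^{N-1})$, where $|y-y'|\le|\xi(y)-\xi(y')|\le L_\Gamma|y-y'|$. We use dyadic cubes $I\subset\R^{N-1}$ of diameter $r_I/L_\Gamma$, with $r_I\in2^{\mathbb Z}$. Let $\xi_I$ be the image of the center of $I$. For some $c_0\le1/8$,
$$\Gamma\cap B_{4c_0r_I}(\xi_I)\subset\xi(I)\subset B_{r_I}(\xi_I).$$
We write $\med(I)$ and $\alpha(I)$ for the values at the point $(t^*,\xi_I)$ and the radius $r_I$.

The \emph{roots} are the cubes with $r_I=r/4$ whose images meet $B_{3r/2}(x_Q)$. Their number is bounded, and we only use them and their descendants. By Corollary \ref{median}.1, $\alpha(I)\le C\alpha(Q)$ for the roots. Enlarging $C_0$, we also have $\alpha(I')\le C_0\alpha(I)$ for a child $I'$ of $I$. Call $I$ \emph{light} if $\alpha(I)<\delta_0$, and \emph{heavy} otherwise.

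\step{2} Mass is retained above heavy cubes. Fix $n_1$ with $2^{1-n_1}\le c_0$. Let $I_c$ be a descendant of $I$ of generation $n_1$ that has the center of $I$ as a vertex. Fix $j_0$ with $40\cdot2^{-(j_0-1)/2}\le c_0$, and let $n\ge\max\{n_1,j_0\}$. We claim that, \emph{if all descendants of $I$ down to generation $n+1$ are heavy, then}
\begin{equation}\label{retain}
\sum_{I'\subset I_c,\ r_{I'}=2^{-n}r_I}\frac{|I'|}{|I_c|}\,\alpha(I')\le C(H)\,2^{-n(2/s-1)}\alpha(I).
\end{equation}

Put $R=r_I$ and
$$\varrho_j=2^{-j}R,\qquad L_j=[t^*+16\varrho_j^2,\ t^*+64\varrho_j^2],\qquad R_j=(c_0+40\cdot2^{-j/2})R.$$
For $j_0\le j\le n+1$, let $\mathcal Q_j$ be the family of boxes of size $\varrho_j/\ell$ that meet
$$E_j=L_j\times\Omega_{R_j+2^{-j/2}R}(\xi_I).$$
Note that $R_j+2^{-j/2}R+9\varrho_j\le R_{j-1}\le2c_0R$.

Every $Q'\in\mathcal Q_j$ satisfies the inequality in \eqref{IH}. Indeed, if $Q'$ is rough, then $x_{Q'}$ is within $2\varrho_j/\ell$ of $\xi(I')$ for some $I'\subset I$ with $r_{I'}=\varrho_j$. Therefore
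$$\ell Q'\subset(t^*+14\varrho_j^2,\ t^*+66\varrho_j^2)\times\Omega_{3\varrho_j}(\xi_{I'}).$$
The cube $I'$ is heavy and $Q_{16\ell_0\varrho_j}(t^*,\xi_{I'})\subset\ell Q$. So Corollary \ref{median}.4 gives $\lev(Q')\le M-\eta_0\le M'$.

Define
$$X_j=\sup\Big\{\int_{\Omega_{R_j}(\xi_I)}u(t):\ t\in L_{j_0}\cup\dots\cup L_j\Big\}.$$
Let $\zeta_j$ be a cutoff equal to one in $B_{R_j}(\xi_I)$ and supported in $B_{R_j+2^{-j/2}R}(\xi_I)$. By the $u$-equation, the oscillation of $t\mapsto\int_\Omega u\zeta_j$ in $L_j$ is at most $C2^{j/2}R^{-1}J(E_j)$.

For $j=j_0$ and $j=j_0+1$, Corollary \ref{median}.1 gives $\med(Q')\le C\med(I)$ for $Q'\in\mathcal Q_j$. Then \eqref{IH} bounds both the mean and the oscillation of $\int_\Omega u\zeta_j$ in $L_j$. Thus $X_{j_0+1}\le CHR^N\med(I)$.

For $j\ge j_0+2$, the same corollary gives $\med(Q')\le C\med((t^*,x_{Q'}),8\varrho_j)$ for $Q'\in\mathcal Q_j$. The cylinders $Q^+_{8\varrho_j}(t^*,x_{Q'})$ have bounded overlap and lie in $L_{j-2}\times\Omega_{R_{j-1}}(\xi_I)$. Hence $J(E_j)\le CH\varrho_jX_{j-1}$. The right endpoint of $L_j$ belongs to $L_{j-1}$, so
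$$X_j\le(1+CH2^{-j/2})X_{j-1}.$$
The product of these factors converges, and $X_{n+1}\le C(H)R^N\med(I)$.

For the cubes $I'$ in \eqref{retain}, the cylinders $Q^+_{r_{I'}}(t^*,\xi_{I'})$ have bounded overlap and lie in $L_{n+1}\times\Omega_{c_0R}(\xi_I)$. Thus $\sum r_{I'}^N\med(I')\le C(H)R^N\med(I)$, which is \eqref{retain}.

\step{3} A covering of the boundary. We claim that there are $n$, $\sigma\in(0,1]$ and $\lambda<1$, depending on $H$, with the following property. Every heavy $I$ has a partition $\mathcal P(I)$ into descendants of generation at most $n+1$ such that
\begin{equation}\label{contract}
\sum_{I'\in\mathcal P(I)\text{ heavy}}|I'|\,\alpha(I')^\sigma\le\lambda|I|\,\alpha(I)^\sigma.
\end{equation}

Suppose first that all descendants down to generation $n+1$ are heavy. Let $\mathcal P(I)$ consist of the cubes in \eqref{retain} and the cubes of generation $n_1$ other than $I_c$. Put $a=|I_c|/|I|$. By Jensen's inequality, \eqref{contract} holds with the factor
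$$\lambda_1(\sigma)=(1-a)C_0^{n_1\sigma}+a\big(C(H)2^{-n(2/s-1)}\big)^\sigma.$$
Here $\lambda_1(0)=1$. Since $s<2$, we can fix $n$ so large that $\lambda_1'(0)<0$.

Suppose next that there is a light descendant of generation $i\le n+1$. Let $\mathcal P(I)$ consist of all the cubes of generation $i$. Then \eqref{contract} holds with the factor
$$\lambda_2(\sigma)=\big(1-2^{-(n+1)(N-1)}\big)C_0^{(n+1)\sigma}.$$
For small $\sigma>0$, both factors are less than one. This proves the claim and fixes $\sigma$.

Starting from the roots, we replace each heavy cube $I$ by $\mathcal P(I)$, and we do this $k$ times. We obtain a partition $\mathcal P_k$ of the roots into cubes with $r_I\ge2^{-k(n+1)-2}r$. Since $D\ge N-1$,
\begin{equation}\label{cover}
\sum_{I\in\mathcal P_k}r_I^D\le Cr^D,\qquad\sum_{I\in\mathcal P_k\text{ heavy}}r_I^D\alpha(I)^\sigma\le C\lambda^kr^D\alpha(Q)^\sigma.
\end{equation}
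None of the constants depends on $t^*$.

\step{4} The recursion for $B(M)$. Let $\rho=2^{-k(n+1)-5}r/\ell$ and $0<\delta\le\min\{\alpha_*,M_*\}$. Divide $Q$ into boxes $Q'$ of size $\rho$. Let $t^*$ be the least $t_{Q'}$ among those with $\alpha(Q')\ge\delta$. We call $Q'$
$$\text{\emph{early} if }t_{Q'}<t^*,\qquad\text{\emph{late} if }t_{Q'}\ge t^*+2\ell^2\rho^2,\qquad\text{\emph{central} otherwise}.$$
If $\alpha(Q')<\delta$ for all $Q'$, we call them all early.

\emph{Central boxes.} Only the rough ones contribute to $W$. For such a box, $x_{Q'}$ is within $2\rho$ of $\xi(I)$ for some $I\in\mathcal P_k$. Let $Q''\subset Q$ be the box of size $r_I/4$ that contains $Q'$. Then $Q^+_{r_I/4}(z_{Q''})\subset Q_{2r_I}(t^*,\xi_I)$. Hence $\alpha(Q'')\le C\alpha(I)$, and each $I$ gives rise to a bounded number of boxes $Q''$. We use \eqref{small} if $I$ is light, which is allowed when $C\delta_0\le\alpha_*$. We use the definition of $B(M)$ if $I$ is heavy. By \eqref{cover},
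$$\sum_{Q'\text{ central}}W(Q')\le C\big(\delta_0+\delta_0^{-1}\lambda^k\alpha(Q)^\sigma\big)B(M)r^D,$$
where $C$ depends only on $\Omega,s,M_0$. We fix $\delta_0$ so that $C\delta_0\le\min\{\alpha_*,1/8\}$. This choice does not involve $H$, as required in Step 1. Next we fix $k$ so that $C\delta_0^{-1}\lambda^k\le1/8$. The ratio $\rho/r$ is now determined.

\emph{Early boxes.} They have $\alpha(Q')<\delta$. By \eqref{small}, they contribute at most $C(r/\rho)^{N+2}\delta B(M)r^D$. We fix $\delta$ so that this is at most $\frac14B(M)r^D$.

\emph{Late boxes.} Apply Corollary \ref{median}.4, with $A=4r/\rho$, to the box that defines $t^*$. It shows that the late boxes have level at most $M-\eta$, where $\eta=\eta(\delta,4r/\rho)$. By \eqref{child}, they contribute at most $C(r/\rho)B(M-\eta)(1+\alpha(Q))^\sigma r^D$, where $C(r/\rho)$ denotes a constant depending on $r/\rho$.

The sub-boxes of $Q$ of size larger than $\rho$ contribute at most $C(r/\rho)r^D$. Adding the four contributions and taking the supremum over $Q$, we find
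$$B(M)\le\tfrac12B(M)+C^*\big(B(M-\eta)+1\big),\qquad M_*\le M\le M''.$$
The constants $C^*$ and $\eta$ are independent of $M$ and of the solution. Since $B(M)$ is finite, we can absorb the first term. After at most $M_0/\eta+1$ iterations we reach a level below $M_*$. So $B(M'')$ is bounded independently of the solution. As $\alpha\le\Lambda$ for critical boxes, $M''$ is controlled.\hfill\qedsymbol

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{sec:proof}

\subsection{The mass in small balls}

We keep the setting of Section \ref{sec:flux}. Let $r\le r_0$, and let $(t_1,t_2)\subset(0,T)$ have length at most $r^2$. For each dyadic $\rho$, take the boxes of size $\rho$ that meet
$$\big\{t\in(t_1,t_2):\ (2\ell\rho)^2\le\min\{t-t_1,t_2-t\}<(4\ell\rho)^2\big\}\times\Omega_r(x).$$
We call them the \emph{Whitney boxes} of $(t_1,t_2)\times\Omega_r(x)$. They cover this set, and $\ell Q\subset(t_1,t_2)\times\Omega_{2r}(x)$. Those of size $\rho$ occupy a bounded number of time steps, so there are at most $C(r/\rho)^N$ of them, and
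\begin{equation}\label{whitney}
\sum_{r_Q=\rho}\rho^N\med(Q)\le C\sup_{t_1<t<t_2}\int_{\Omega_{2r}(x)}u(t).
\end{equation}
Theorem \ref{count} gives $\F(Q)\le C\med(Q)r_Q^{N+1}$. Summing over $\rho\le\sqrt{t_2-t_1}$, we get
\begin{equation}\label{slab}
\int_{t_1}^{t_2}\!\!\int_{\Omega_r(x)}J\le C\sqrt{t_2-t_1}\,\sup_{t_1<t<t_2}\int_{\Omega_{2r}(x)}u(t).
\end{equation}

Fix $(t_0,x_0)\in(0,T]\times\overline\Omega$. For $r\le\min\{r_0,\sqrt{t_0}\}$ let
$$\Theta(r)=r^{-N}\sup_{t_0-r^2\le t\le t_0}\int_{\Omega_r(x_0)}u(t).$$

\begin{lema}\label{decay}
There is $C_2\ge1$ such that, for every $\theta\in(0,1/32]$, there is $\delta\in(0,1)$ for which
\begin{equation}\label{good}
\nu\big((t_0-r^2,t_0-\delta r^2)\times\Omega_r(x_0)\big)\le\delta r^N
\end{equation}
implies $\Theta(\theta r)\le C_2\Theta(r)$.
\end{lema}
\begin{proof}[\bf Proof]
All the estimates used below are scale invariant, so we take coordinates in which $r=1$ and $t_0=0$. We may assume $\Theta(1)>0$. Put
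$$U=u/\Theta(1),\quad J_U=J/\Theta(1),\quad\tau=\theta^{2N+2},\quad E_\lambda=(-\lambda^2,-\tau)\times\Omega_\lambda(x_0),$$
and let $\delta\le\tau/2$. Cover $E_{1/2}$ by boxes of size comparable to $\sqrt\tau/\ell$ with $\ell Q\subset(-1,-\tau/2)\times\Omega_1(x_0)$. They satisfy $\med(Q)\le C(\theta)\Theta(1)$ and $\mu(2Q)\le\delta$. Also $|E_{1/2}\cap\{U>k\}|\le1/k$. By Theorem \ref{count},
$$\iint_{E_{1/2}\cap\{U>k\}}(U+J_U)\le\epsilon_1:=C(\theta)\big(k^{-\vartheta}+\delta^{1/(2N)}\big).$$

Let $\psi\in C^2$ be concave, with $\psi(y)=y$ for $y\le k$, $\psi'=0$ in $[2k,\infty)$ and $|\psi''|\le2/k$. Then $w=\psi(U)$ satisfies
$$\partial_tw-\Delta w=\pi-\nabla\cdot F,\qquad F=\psi'(U)Ub,\qquad\pi=-\psi''(U)\big(|\nabla U|^2-Ub\cdot\nabla U\big)\ge-2k|b|^2,$$
and
$$\partial_t(U-w)=\nabla\cdot\big((1-\psi'(U))(\nabla U-Ub)\big)-\pi.$$
We test the last equation by a cutoff $\zeta$ that equals one in $E_{1/4}$ and vanishes for $t\le-1/4$ and for $|x-x_0|\ge1/2$. Since $0\le U-w\le U1_{\{U>k\}}$, we get $\iint_{E_{1/2}}\pi\zeta\le C\epsilon_1$. Hence
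$$\|\pi\|_{L^1(E_{1/4})}\le C(\epsilon_1+k\delta),\qquad\|F\|_{L^2(E_{1/4})}\le Ck\sqrt\delta.$$

Let $w_1$ solve $\partial_tw_1-\Delta w_1=1_{E_{1/4}}\pi-\nabla\cdot(1_{E_{1/4}}F)$ with $w_1(-1/16)=0$. It belongs to $\mathcal X$. Indeed, $G\pi$ is bounded by Duhamel's formula for $w$ and Lemma \ref{pot}, and $\pi\ge-2kK^2\nu$, so $G|\pi|$ is bounded. The $L^1$ and $L^2$ estimates for the heat equation give
$$\|w_1\|_{L^1(E_{1/4})}+\|U-w\|_{L^1(E_{1/4})}\le C(\epsilon_1+k\sqrt\delta)\le\tau\theta^N,$$
if we take first $k$ large and then $\delta$ small. The function $w-w_1$ solves the heat equation in $E_{1/4}$, where its $L^1$ norm is at most $2$. By Lemma \ref{heat}.4, $w-w_1\le C$ in $E_{1/8}$, with $C$ independent of $\theta$.

Therefore, for each $t\in[-\theta^2,0]$, there is $t'\in(t-2\tau,t-\tau)$ with $\int_{\Omega_{2\theta}(x_0)}U(t')\le C\theta^N$. Testing the $u$-equation by a cutoff and using \eqref{slab} with radius $1/2$, we conclude that
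$$\int_{\Omega_\theta(x_0)}U(t)\le C\theta^N+C\theta^{-1}\sqrt\tau\le C_2\theta^N.$$
\end{proof}

\subsection{The $L^\infty$ estimate}

\begin{lema}\label{apriori}
Every bounded solution in $[0,T]$ satisfies \eqref{universal} for $\tau\le t\le T$, with $C$ independent of $T$.
\end{lema}
\begin{proof}[\bf Proof]
In this proof constants may also depend on $\tau_0=\tau/3$ and on a bound for $\|u^0\|_{L^1}$. Fix $\theta\le1/32$ with $C_2\le\theta^{-1/s}$, and take $\delta$ from Lemma \ref{decay}. Let $t_0\ge\tau_0$ and $\rho_j=\theta^j\min\{r_0,\sqrt{\tau_0}\}$.

The sets in \eqref{good} with $r=\rho_j$ have bounded overlap, and in each of them $P_{(t_0,x_0)}\ge c\rho_j^{-N}$. Since $G\nu(t_0,x_0)\le C$, condition \eqref{good} fails for at most $C$ indices $j$. For these we use the trivial bound $\Theta(\rho_{j+1})\le\theta^{-N}\Theta(\rho_j)$, and for the others we use Lemma \ref{decay}. As $\Theta(\rho_0)\le C$ by conservation of mass, we obtain $\Theta(r)\le Cr^{-1/s}$.

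It follows that $\alpha(Q)\le Cr_Q^{1/s}$ if $t_Q\ge\tau_0$. By Corollary \ref{median}.2, $\mu(Q)\le Cr_Q^{N+\beta/s}$. Summing over Whitney boxes, we get $[\mu1_{\{t>\tau_0\}}](z,r)\le Cr^{\beta/s}$ for all $z$ and $r\le1$. By Lemma \ref{signal}.3, $[\nu1_{\{t>2\tau_0\}}](z,r)\le Cr^\gamma$ for some $\gamma>0$.

Let $d(t)=\min\{t-2\tau_0,1\}$ and $Y=\sup_{2\tau_0<t\le T}d(t)^{N/2}\|u(t)\|_{L^\infty}$, which is finite. For $\epsilon\le1/2$, Duhamel's formula in $[t-\epsilon d(t),t]$ and Lemma \ref{pot} give
$$Y\le C\epsilon^{-N/2}\|u^0\|_{L^1}+C\epsilon^{\gamma/4}Y.$$
A small $\epsilon$ yields $Y\le C$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[\bf Proof of Theorems \ref{T1} and \ref{T2}]
Take $m\ge\|u^0\|_{L^\infty}+1$ in Lemma \ref{exist}. By \eqref{short}, we obtain a bounded solution of \eqref{P} in some $[0,\tau]$, with $u\le\|u^0\|_{L^\infty}+1$. By Lemmas \ref{unique} and \ref{apriori}, there is $C_3\ge\|u^0\|_{L^\infty}$ such that every bounded solution with these data, in any $[0,T]$, satisfies $u\le C_3$.

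Now let $m\ge C_3+1$, and let $h\le1$ satisfy $C_mh^\gamma\le1$. If a nonnegative weak solution of \eqref{Pm} has $u\le C_3$ in $[0,t]$, then $u\le m$ in $[0,t+h]$ by \eqref{short}. So it solves \eqref{P} in $[0,t+h]$, and $u\le C_3$ there. By induction it solves \eqref{P} for all times. Together with Lemmas \ref{unique} and \ref{apriori}, this proves existence, uniqueness and items 1 and 2.

For item 3, constants may depend on the data. We have $u\le C_3$, and $\int_\Omega u^s\ge c$ by Jensen's inequality. With Poincar\'e's inequality this gives $\|v\|_{H^1}^2\le C\int_\Omega(|\nabla v|^2+u^sv^2)$. Testing the equations by $v$ and by $u-u^*$, we get
$$\frac d{dt}\|v\|_{L^2}^2+c\|v\|_{H^1}^2\le0,\qquad\frac d{dt}\|u-u^*\|_{L^2}^2+c\|u-u^*\|_{L^2}^2\le C\|\nabla v\|_{L^2}^2.$$
Hence $\|u-u^*\|_{L^2}^2+C'\|v\|_{L^2}^2$ decays exponentially for large $C'$. Finally, $\|v(t+1)\|_{L^\infty}\le\|e^\Delta v(t)\|_{L^\infty}\le C\|v(t)\|_{L^2}$.
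\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{measure}]
Take smooth nonnegative data with $u_n^0\to u^0$ weakly* and $v_n^0\to v^0$ in $L^1$, bounded in $L^1$ and in $L^\infty$ respectively. The solutions $(u_n,v_n)$ satisfy \eqref{universal} uniformly. By the energy estimates and the Aubin--Lions lemma, a subsequence converges a.e., and weakly in $L^2(\tau,T;H^1)$, to a bounded solution in each $[\tau,T]$.

For small $t$, \eqref{slab} gives $\int_0^t\int_\Omega J_n\le C\sqrt t$. Corollary \ref{median}.2 gives $\mu_n(Q)\le Cr_Q^{N+2\beta/s}(1+\med(Q))$, so $\int_0^t\int_\Omega\mu_n\le Ct^{\beta/s}$ by \eqref{whitney}. These bounds pass to the limit and give the stated integrability. They also give
$$\Big|\int_\Omega(u_n(t)-u_n^0)\varphi\Big|\le C\sqrt t\,\|\nabla\varphi\|_{L^\infty},\qquad\|v_n(t)-e^{t\Delta}v_n^0\|_{L^1}\le Ct^{\beta/s},$$
so the limit takes the initial data.
\end{proof}

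\section*{Appendix}

\subsection*{A. Proof of Lemma \ref{signal}}

1. We have $(\partial_t-\Delta)(v+v^2/2)\le-\nu$, so $G\nu\le M_0+M_0^2/2$. This holds at every point by lower semicontinuity. It persists after $T$ when $\nu$ is extended by zero. Evaluating at $(t+2r^2,x)$ and using the Gaussian lower bound, we get $[\nu](z,r)\le C$.

2. Let $\zeta$ be a cutoff between $Q_r(z)$ and $Q_{2r}(z)$. Testing the $v$-equation by $(v-k)\zeta^2$ gives \eqref{C2}. Testing by $(v-k)_+\zeta^2$ gives
$$\iint\big(|\nabla(v-k)_+|^2+\mu(v-k)_+\big)\zeta^2\le Cr^N\sup_{Q_{2r}(z)}(v-k)_+^2,$$
and hence \eqref{C3}. With $k=0$ this bounds the gradient term in \eqref{C1}. Testing by $\zeta^2$ then bounds $\iint\mu\zeta^2$.

3. It suffices to consider small $r$. Put $t'=\max\{t-r,t_0\}$. By Lemma \ref{pot}, $v$ differs from $e^{(\cdot-t')\Delta}v(t')$ by at most $CLr^{\gamma/2}$ in the part of $Q_{2r}(z)$ with times in $[t_0,T]$. If $t'=t-r$, the oscillation of the latter function there is at most $Cr^{\gamma_0/2}$, by Lemma \ref{heat}.2. The case $t'=t_0$ is needed only when $\tau=0$. Then the oscillation is at most a power of $r$, by the H\"older continuity of $v(t_0)$ and the Gaussian bound. So $v$ is H\"older continuous. The bound for $\nu$ follows from the proof of \eqref{C2}, with $k$ a value of $v$ in the cylinder. If the cylinder is cut at $t_0$, the additional term $\int_\Omega(v(t_0)-k)^2\zeta^2$ obeys the same bound.

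4. Let $t'=t-Rr^2$, $h=e^{(\cdot-t')\Delta}v(t')$ and $k=h(z)$. In $Q_{2r}(z)$ we have $|h-k|\le CR^{-\gamma_0/2}$ and $h-v=G\mu\ge0$. By \eqref{tails}, the part of $\mu$ outside $\Omega_{Rr}(x)$ contributes at most $Ce^{-cR}$ to $G\mu$ there. The potential of the remaining part has norm at most $8r^2\mu(Q_{Rr}(z))$ in $L^1(Q_{2r}(z))$. Therefore
$$\sup_{Q_{2r}(z)}v\le k+CR^{-\gamma_0/2},\qquad r^{-N-2}\iint_{Q_{2r}(z)}|v-k|\le CR^{-\gamma_0/2}+CR^N[\mu](z,Rr).$$
Suppose that $R$ is large and $R^N[\mu](z,Rr)$ is small, in terms of $\delta$. Then \eqref{C2} excludes case (a). In case (b) we get $k\ge3\delta/4$, so $v\ge\delta/2$ in $Q_r(z)$ outside a set of measure $\delta r^{N+2}/2$. Hence $R^N[\mu](z,Rr)\ge[\mu](z,r)\ge\delta^2/4$, a contradiction.\hfill\qedsymbol

\subsection*{B. Proof of Lemma \ref{interior}}

Here $s\in[1,2)$, $S=\mathrm{Id}$, and $\overline{2Q}$ does not meet the boundary. Since $\mu(2Q)>0$, neither $u$ nor $v$ vanishes identically. Interior parabolic regularity and the strong maximum principle show that they are positive and smooth near $\overline{2Q}$. By scaling we may assume $r_Q=1$. As $\alpha(Q)\le\Lambda$, \eqref{H3} gives $\iint_{2Q}u^q\le C$.

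Let $g(u)=u^s/(s-1)$ if $s>1$, and $g(u)=u\ln u-u+1$ if $s=1$. Let $f=|\nabla v|^2/(2v)$. Direct computation gives
\begin{align*}
(\partial_t-\Delta)g(u)+\nabla\cdot(ug'(u)\nabla v)+su^{s-2}|\nabla u|^2&=\nabla u^s\cdot\nabla v,\\
(\partial_t-\Delta)f+v|D^2\ln v|^2+u^sf&=-\nabla u^s\cdot\nabla v,\\
(\partial_t-\Delta)(v\ln v-v)+2f&=-u^sv\ln v.
\end{align*}
Let $\zeta\in C_c^\infty(2Q)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ in $Q$, and let $k\ge4$. Testing the third identity by $\zeta^{k-2}$ gives
$$\iint f\zeta^{k-2}\le C+C\iint u^s\zeta^{k-2}.$$
We test the sum of the first two identities by $\zeta^k$. We use
$$ku|g'(u)||\nabla v||\nabla\zeta|\zeta^{k-1}\le\tfrac12u^sf\zeta^k+Cu^{2-s}g'(u)^2\zeta^{k-2},$$
together with $u^s\le C(1+g(u))$ and $g(u)+u^{2-s}g'(u)^2\le C(k)(1+u^{s+1/k})$. This yields
$$Y:=\sup_t\int_\Omega u^s\zeta^k+\iint\big(u^{s-2}|\nabla u|^2+u^s|\nabla v|^2\big)\zeta^k+\iint u^s\zeta^{k-2}\le C+C\iint u^{s+1/k}\zeta^{k-2}.$$
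The parabolic Sobolev inequality for $u^{s/2}\zeta^{k/2}$ gives $\|u^s\zeta^k\|_{L^{1+2/N}}\le CY$. Fix $k$ so large that $(2s+1)(N+2)\le2kq$. By H\"older's inequality,
$$\iint u^{s+1/k}\zeta^{k-2}=\iint_{2Q}(u^s\zeta^k)^{1-2/k}u^{(2s+1)/k}\le CY^{1-2/k}\big\|u^{(2s+1)/k}\big\|_{L^{(N+2)/2}(2Q)}\le CY^{1-2/k}.$$
Hence $Y\le C$. Since $2-s\le s$, we have $u+J\le C(1+u^s+u^{s-2}|\nabla u|^2+u^s|\nabla v|^2)$, and so $\F(Q)\le C$.\hfill\qedsymbol

\end{document}
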